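\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\mcal}{\mathcal}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title{A SHORT PROOF OF THE COHOMOLOGICAL CREPANT RESOLUTION CONJECTURE FOR TRANSVERSAL $A_n$ SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

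\begin{abstract}
\noindent Let $[Y]$ be a projective orbifold with transversal $A_n$ singularities and trivial monodromy, and let $Z$ be its crepant resolution. Perroni identified the Chen--Ruan ring of $[Y]$ with the quantum corrected cohomology ring of $Z$ at roots of unity for $n=1$, and for $n=2$ under hypotheses on the deformations of $Z$. We give a short proof which works for every $n$ and needs no such hypotheses. Each ring is determined by a quadratic form and a cubic form, and we match these by extracting one coefficient of a polynomial. The only Gromov--Witten computation that we quote is the Aspinwall--Morrison formula.

\medskip\noindent
Mathematics Subject Classification 2020: Primary 14E15; Secondary 14N35, 14E16.
\end{abstract}

\section*{0\quad Introduction}

Chen and Ruan \cite{CR} attached to a complex orbifold $[Y]$ a graded ring $H^*_\CR([Y])$. When $[Y]$ is Gorenstein and $\rho:Z\to Y$ is a crepant resolution, Ruan \cite{Ru} conjectured that this ring can be recovered from $Z$. One corrects the cup product of $Z$ by the Gromov--Witten invariants of the curves contracted by $\rho$, and then specializes the quantum parameters.

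Perroni \cite{Pe} studied the case of transversal $A_n$ singularities with trivial monodromy. He predicted that the parameters should be set equal to a primitive $(n+1)$-th root of unity, and proposed an explicit isomorphism (see also \cite{BGP}). He proved this for $n=1$. For $n=2$ he proved it assuming a formula for the Gromov--Witten invariants \cite[Conj.~5.1]{Pe}, which he established when $H^2(Z,T_Z)=0$ and $R^1\rho_*T_Z$ has suitably transversal sections. A general proof of that formula, joint with Fantechi, is announced and outlined in \cite[Rem.~5.2]{Pe}. The transversal $A_3$ singularity of $\Pro(1,3,4,4)$ was treated in \cite{BMP}.

Most later work concerns the equivariant theory of the surfaces $\C^2/G$. Coates, Corti, Iritani and Tseng \cite{CCIT} proved the conjecture in type $A$, even for big quantum cohomology, by toric mirror symmetry and analytic continuation; see \cite{CCT} for toric stack bundles. The invariants of the resolved surfaces were computed by Bryan and Gholampour \cite{BG} and by Maulik \cite{Ma}. Starting from the formula of \cite{BG}, Li and Perroni \cite{LP} recently verified the cohomological conjecture in all $ADE$ types, equivariantly for the scalar action of $\C^*$. In type $A$ they use Fourier coordinates and a cotangent identity.

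Our purpose is to prove Perroni's theorem by one short argument, valid for all $n$ and with no condition on $Z$ (Th.~\ref{main}). On the way we compute both rings and prove his formula for the invariants (Th.~\ref{GW}). Three observations account for the brevity.
\begin{enumerate}
\item The unknown structure constants are divisor classes on the singular locus $S$. They do not change when $[Y]$ degenerates to the normal bundle of $[S]$, where everything has global equations. So we never have to decide whether a deformation of $Z$ is obstructed.
\item On this model the classical triple product follows from Lagrange's identity. The quantum corrections come from the family $xy=\prod_i(z-z_i)$: the virtual class pushes forward to a divisor supported on the hyperplanes $z_i=z_j$, and each multiplicity is read off from a single $(-1,-1)$-curve.
\item In Fourier coordinates the classical and quantum terms add up to a \emph{polynomial}, of which only one monomial survives summation over the roots of $w^{n+1}=-1$.
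\end{enumerate}
No mirror theorem, localization or trigonometric sum is needed, and no result of \cite{Pe,CCIT,BG,Ma,LP} is used. From Gromov--Witten theory we take the formal properties of virtual classes and the Aspinwall--Morrison formula, on which \cite{Pe} also relies.

Several ideas are borrowed. The simultaneous resolution of the family above is Brieskorn's \cite{Br}. Its use to reduce to $(-1,-1)$-curves comes from Bryan, Katz and Leung \cite{BKL}, and recurs in \cite{Pe,BG,Ma,BMO}. Degeneration to the normal cone is a standard way of reaching a local model; see e.g.\ \cite{LLW}. The relations \eqref{rel} are those of the hypertoric presentation of equivariant cohomology \cite{HP}. Fourier coordinates are implicit in the map of \cite{Pe,BGP} and explicit in \cite{LP}.

Section 1 states the theorem. The Chen--Ruan ring, the cohomology ring of $Z$ and its quantum correction are computed in Sections 2, 3 and 4, and compared in Section 5. The formula for the Gromov--Witten invariants is proved in Section 6, independently of the comparison.

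\subsection*{Notation}
Varieties are complex and quasi-projective, and $Y$ is projective. Cohomology has complex coefficients and Chow groups have rational coefficients. We regard $[Y]$ as a smooth Deligne--Mumford stack \cite{Vi}. A divisor and its cohomology class have the same name. Throughout, $n\geq1$, $h=n+1$ and $\ii=\sqrt{-1}$.

\section{The conjecture and the main theorem}

Let $1\in\Z_h$ act on $\C^2$ by $(u,v)\mapsto(e^{2\pi\ii/h}u,e^{-2\pi\ii/h}v)$. The quotient is $R=\{xy=z^h\}$, where $x=u^h$, $y=v^h$, $z=uv$. Let $\tilde R\to R$ be its minimal resolution.

\begin{defn}
The variety $Y$ has \emph{transversal $A_n$ singularities} if its singular locus $S$ is smooth and connected, and $Y$ is locally analytically isomorphic to $\C^k\times R$ along $S$. The charts $\C^k\times\C^2$ define the orbifold $[Y]$. The \emph{monodromy is trivial} if the local groups form a constant local system on $S$. This is automatic for $n=1$.
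\end{defn}

We always assume that the monodromy is trivial, and we fix charts along $S$ whose transition maps are $\Z_h$-equivariant. The twisted sectors are then $n$ copies of the suborbifold $[S]$ lying over $S$. They are indexed by $a=1,\dots,n$ and have age $1$, so
\[
H^*_\CR([Y])=H^*(Y)\oplus\bigoplus_{a=1}^nH^{*-2}(S)\,e_a .
\]

The crepant resolution $\rho:Z\to Y$ is obtained by repeatedly blowing up the reduced singular locus; locally it is $\C^k\times\tilde R$. The exceptional curves of $\tilde R$ form a chain of $n$ rational $(-2)$-curves. The $l$-th corresponds to the monomial valuation in which $u$ and $v$ have weights $l/h$ and $(h-l)/h$. An equivariant change of chart sends $u$ into the ideal $(u,v^n)$ and $v$ into $(v,u^n)$, as does its inverse, so it preserves these valuations. Hence the exceptional divisor $\pi:E\to S$ is a chain of $\Pro^1$-bundles $\pi_l:E_l\to S$, $1\le l\le n$. Let $\beta_l$ be the class of a fiber of $\pi_l$. For $\alpha\in H^*(S)$, let $\alpha E_l\in H^*(Z)$ be the push-forward of $\pi_l^*\alpha$.

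The \emph{quantum corrected three-point function} is
\[
\lan\gamma_1,\gamma_2,\gamma_3\ran_q=\int_Z\gamma_1\gamma_2\gamma_3+\sum_{\Gamma}\Psi^Z_\Gamma(\gamma_1,\gamma_2,\gamma_3)\,q_1^{k_1}\cdots q_n^{k_n},
\]
where $\Gamma=\sum k_l\beta_l\ne0$ with integers $k_l\geq0$, and $\Psi^Z_\Gamma$ is the genus zero Gromov--Witten invariant. We will see that the series represents a rational function of $q$. Wherever this function is regular, the rule $\int_Z(\gamma_1*\gamma_2)\gamma_3=\lan\gamma_1,\gamma_2,\gamma_3\ran_q$ defines the ring $H^*_\rho(Z)(q_1,\dots,q_n)$.

\begin{teo}\label{main}
Let $Y$ be a projective variety with transversal $A_n$ singularities and trivial monodromy. Let $\xi_0,\dots,\xi_n$ be the roots of $\xi^{h}=-1$, in any order, and put $q_l=\xi_l/\xi_{l-1}$. Then the three-point function is regular at $q$, and
\[
\Phi:H^*_\rho(Z)(q_1,\dots,q_n)\to H^*_\CR([Y]),\qquad
\rho^*\delta\mapsto\delta,\qquad \alpha E_l\mapsto\sum_{a=1}^n(\xi_l^a-\xi_{l-1}^a)\,\alpha e_a
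\]
is an isomorphism of graded rings which preserves the Poincar\'e pairings.
\end{teo}

\begin{cor}\label{cor}
Let $\zeta$ be a primitive $h$-th root of unity, and choose $\eta$ with $\eta^2=\zeta$ and $\eta^h=-1$. Then $H^*_\rho(Z)(\zeta,\dots,\zeta)\cong H^*_\CR([Y])$ by means of
\[
E_l\mapsto\sum_{a=1}^n\zeta^{la}(\eta^a-\eta^{-a})\,e_a .
\]
\end{cor}
\pf If $h$ is even, both square roots of $\zeta$ satisfy $\eta^h=-1$; if $h$ is odd, one does. Take $\xi_l=\eta^{2l+1}$. \qed

\medskip
Since $(\eta^a-\eta^{-a})^2=\zeta^a+\zeta^{-a}-2$, this is Conj.~1.9 of \cite{Pe}, up to the choice of square roots discussed in Rem.~\ref{sign}.

\begin{ex}\label{ex}
For $n=1$ and $\eta=\ii$ we get $q=-1$ and $\Phi^{-1}(e_1)=\frac{\ii}{2}E_1$. For $n=2$ we get $E_1\mapsto Ae_1+Be_2$ and $E_2\mapsto Be_1+Ae_2$, where
\[
(A,B)=\sqrt3\,(e^{7\pi\ii/6},e^{11\pi\ii/6})\ \text{ if }\zeta=e^{2\pi\ii/3},\qquad
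(A,B)=\sqrt3\,(e^{5\pi\ii/6},e^{\pi\ii/6})\ \text{ if }\zeta=e^{4\pi\ii/3}.
\]
These are the isomorphisms of \cite[Sec.~6.1 and Prop.~6.2]{Pe}.
\end{ex}

\section{Chen--Ruan cohomology}

In both rings the pairing is $\lan1,\cdot,\cdot\ran$ and the product is determined by the three-point function. The two functions have a common shape.

\begin{defn}
Let $V$ be a finite-dimensional vector space, $Q$ a symmetric bilinear form on $V$, and $T$ a symmetric trilinear form on $V$ with values in $H^2(S)$. A graded symmetric trilinear form on $H^*(Y)\oplus(H^{*-2}(S)\otimes V)$ has \emph{type} $(Q,T)$ if
\begin{align*}
\lan\delta_1,\delta_2,\delta_3\ran&=\int_Y\delta_1\delta_2\delta_3,&
\lan\delta_1,\alpha_2D_2,\alpha_3D_3\ran&=Q(D_2,D_3)\int_S\delta_1|_S\,\alpha_2\alpha_3,\\
\lan\delta_1,\delta_2,\alpha_3D_3\ran&=0,&
\lan\alpha_1D_1,\alpha_2D_2,\alpha_3D_3\ran&=\int_S\alpha_1\alpha_2\alpha_3\,T(D_1,D_2,D_3)
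\end{align*}
for all $\delta_k\in H^*(Y)$, $\alpha_k\in H^*(S)$ and $D_k\in V$.
\end{defn}

By polarization, such a form is determined by the values $Q(D):=Q(D,D)$ and $T(D):=T(D,D,D)$.

Let $[N]$ be the normal bundle of $[S]$ in $[Y]$. Its determinant descends to a line bundle $K$ on $S$. If $n\geq2$, then $[N]=N_+\oplus N_-$, where $1\in\Z_h$ acts on $N_\pm$ by $e^{\pm2\pi\ii/h}$. The powers $N_+^{h}$ and $N_-^{h}$ descend to line bundles $M$ and $L$ respectively. Put $\kappa=c_1(K)$, $\lambda=c_1(L)$ and $\mu=c_1(M)$, so that
\begin{equation}\label{lm}
\lambda+\mu=h\kappa .
\end{equation}
If $n=1$ we set $\lambda=\mu=\kappa$. In that case $\lambda$ and $\mu$ have coefficient zero in all the cubic forms below.

\begin{prop}\label{CRprop}
The Chen--Ruan three-point function has type $(Q_\CR,T_\CR)$, where for $e=\sum_{a=1}^np_ae_a$
\[
Q_\CR(e)=\frac1h\sum_{a+b=h}p_ap_b,\qquad
T_\CR(e)=\frac{\lambda\sigma_h+\mu\sigma_{2h}}{h^2},\qquad
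\sigma_r:=\sum_{a+b+c=r}p_ap_bp_c .
\]
\end{prop}
\pf We unwind the definition \cite{CR,FG}. Three untwisted classes are integrated over $Y$. Any other triple of sectors $a,b,c\in\{0,\dots,n\}$ contributes only if $h$ divides $a+b+c$. In that case the three classes are multiplied by the Euler class of
\[
\bigl(H^1(C,\mcal O_C)\otimes T_{[Y]}|_{[S]}\bigr)^{\Z_h}
\]
and integrated by $\int_{[S]}=\frac1h\int_S$. Here $C\to\Pro^1$ is the $\Z_h$-cover with monodromies $a,b,c$ at $0,1,\infty$.

Suppose that a character $\chi$ takes the values $e^{2\pi\ii\theta_k}$ on $a,b,c$, with $0\le\theta_k<1$. The invariants of $\mcal O_C\otimes\chi$ form the line bundle $\mcal O_{\Pro^1}(-\theta_1-\theta_2-\theta_3)$. So the $\chi$-eigenbundle of $T_{[Y]}|_{[S]}$ occurs in the obstruction bundle once if $\sum\theta_k=2$, and not at all otherwise. The obstruction bundle is therefore zero if $abc=0$. If $abc\neq0$, it is $N_-$ for $a+b+c=h$ and $N_+$ for $a+b+c=2h$, with Euler classes $\lambda/h$ and $\mu/h$. \qed

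\section{Crepant resolution}

\subsection{The local model}\label{local}

We describe $\tilde R$ together with its deformations, which will be needed in Section 6. On the variety
\[
\mcal R=\Bigl\{xy=\prod_{k=0}^n(z-z_k)\Bigr\}\subset\C^3\times\C^{h}
\]
consider the rational functions
\begin{equation}\label{ul}
u_l=\frac{x}{\prod_{k<l}(z-z_k)},\qquad v_l=\frac{y}{\prod_{k>l}(z-z_k)},\qquad 0\le l\le n .
\end{equation}
They satisfy $u_lv_l=z-z_l$ and $v_{l-1}u_l=1$. Let $\tilde{\mcal R}\subset\mcal R\times(\Pro^1)^n$ be the closure of the graph of $(u_1,\dots,u_n)$.

The open sets $U_i=\{u_i,v_i\ne\infty\}$ cover $\tilde{\mcal R}$: since $u_0=x$ and $v_n=y$ are finite, a point lies in $U_i$ for the largest $i$ with $u_i\ne\infty$. The functions $z$, $u_l$ $(l\le i)$ and $v_l$ $(l\ge i)$ are polynomials in $u_i,v_i,z_0,\dots,z_n$, so these coordinates identify $U_i$ with $\C^2\times\C^h$. Thus $\tilde{\mcal R}\to\C^h$ is smooth. Its fibers have trivial canonical bundle, because on them $du_i\wedge dv_i=\frac{dx}{x}\wedge dz$ for all $i$.

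Over $0\in\C^h$ we have $z=u_iv_i$, $x=u_iz^i$ and $y=v_iz^{n-i}$, which is the usual toric atlas of $\tilde R$. The curves given in $U_i$ by $E_i=\{v_i=0\}$ and $E_{i+1}=\{u_i=0\}$ form a chain $E_0,\dots,E_h$, whose compact members are $E_1,\dots,E_n$. For $1\le l\le n$, the function $u_l$ has degree one on $E_l$ and is constant on the other members. Moreover
\begin{equation}\label{div}
\operatorname{div}z=\sum_{l=0}^hE_l,\qquad \operatorname{div}y=\sum_{l=0}^h(h-l)E_l .
\end{equation}

\begin{defn}
Let $K,L,M$ be line bundles with $L\otimes M\cong K^h$ on a smooth connected variety. The associated \emph{split model} is the resolution of the hypersurface $\{xy=z^h\}$ in the total space of $M\oplus L\oplus K$.
\end{defn}

A split model is a bundle with fiber $\tilde R$, whose transition maps rescale $x,y,z$. So it contains divisors $E_0,\dots,E_h$, and \eqref{div} holds with $z$ and $y$ regarded as sections of the pull-backs of $K$ and $L$.

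\subsection{Degeneration to the normal bundle}\label{deg}

Let $Z_0\to S$ be the resolution of the coarse space of the total space of $[N]$.

\begin{lem}\label{cone}
There is a variety $\mcal Y\to\A^1$, with transversal $A_n$ singularities along $S\times\A^1$ and trivial monodromy, whose resolution $\mcal Z$ is smooth over $\A^1$. The fibers of $\mcal Z$ over $1$ and $0$ are $Z$ and $Z_0$, compatibly with the divisors $E_1,\dots,E_n$.
\end{lem}
\pf Take the coarse space of the deformation to the normal cone of $[S]\subset[Y]$ (cf.\ \cite[Ch.~5]{Fu}). Explicitly, $\mcal Y=\operatorname{Spec}_Y\bigoplus_{r\in\Z}I_rt^{-r}$, where $I_r$ is the ideal of functions whose lifts to the charts lie in $(u,v)^r$, and $I_r=\mcal O_Y$ for $r\le0$. This is affine over $Y$, hence quasi-projective. Over $t\ne0$ it is $Y\times\C^*$. A chart of $[Y]$ with coordinates $(s,u,v)$ gives a chart for $\mcal Y$ with coordinates $(s,t,u/t,v/t)$, and these charts cover the fiber $t=0$. So $t$ is one of the coordinates on the smooth factor, and the blow-ups commute with restriction to its fibers. \qed

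\medskip
If $n\geq2$, then $Z_0$ is a split model, and we put $S'=S$. If $n=1$, let $S'\to S$ be the bundle of ordered pairs of distinct lines in the fibers of $[N]$. It is an affine line bundle over a $\Pro^1$-bundle over $S$, and the pull-back of $[N]$ splits. In both cases:
\begin{equation}\label{split}
S'\to S\text{ is smooth},\qquad H^*(S)\to H^*(S')\text{ is injective},\qquad Z_0\times_SS'\text{ is a split model}.
\end{equation}

\subsection{The cohomology ring}

Let $V=\bigoplus_{l=1}^n\C E_l$. For $D=\sum d_lE_l\in V$ put $d_0=d_h=0$ and
\[
s_i=d_i-d_{i+1},\qquad 0\le i\le n .
\]
This identifies $V$ with the hyperplane $\sum s_i=0$ in $\C^h$, and $D\cdot\beta_l=s_{l-1}-s_l$.

\begin{prop}\label{classical}
The map $H^*(Y)\oplus(H^{*-2}(S)\otimes V)\to H^*(Z)$, $\delta+\alpha\otimes D\mapsto\rho^*\delta+\alpha D$, is bijective. The form $\int_Z\gamma_1\gamma_2\gamma_3$ has type $(Q,T_0)$, where
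\[
Q(D)=-\sum_is_i^2,\qquad T_0(D)=-\lambda\sum_is_i^3+\kappa\sum_{i<j}(s_i-s_j)^2s_i .
\]
\end{prop}
\pf A class $\alpha\in H^*(S)$ extends to a neighborhood of $S$ in $Y$. The projection formula on the preimage of that neighborhood gives the first of the equalities
\begin{equation}\label{res}
(\alpha D)|_E=\pi^*\alpha\cup D|_E,\qquad(\rho^*\delta)|_E=\pi^*(\delta|_S),
\end{equation}
and the second is clear. An integral with a factor $\alpha E_l$ can be computed on $E_l$. So the form, pulled back by our map, has type $(Q,T_0)$ with
\[
Q(E_l,D)=D\cdot\beta_l,\qquad T_0(E_l,D,D')=\pi_{l*}\bigl((DD')|_{E_l}\bigr).
\]
In particular $Q(D)=\sum d_l(s_{l-1}-s_l)=-\sum s_i^2$, which is non-degenerate on $V$. By Poincar\'e duality on $S$ and on the rational homology manifold $Y$, the pulled back pairing is non-degenerate, so the map is injective. The only non-zero higher direct image of $\C_Z$ is $R^2\rho_*\C=\C_S^{\,n}$. The Leray spectral sequence thus gives $\dim H^*(Z)\le\dim H^*(Y)+n\dim H^*(S)$, and the map is bijective.

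Integration along the fibers of $\pi_l$ commutes with base change. By Lem.~\ref{cone} and \eqref{split}, we may therefore compute $T_0$ on a split model. There put $X_i=E_0+\dots+E_i$ for $0\le i\le n$, so that $D=\sum s_iX_i$. By \eqref{div}, the class $\kappa-X_j$ is represented by $E_{j+1}+\dots+E_h$, which is disjoint from $X_i$ when $i<j$. Together with the formula for $\operatorname{div}y$, this gives
\begin{equation}\label{rel}
X_iX_j=\kappa X_i\quad(i<j),\qquad\sum_iX_i=\lambda .
\end{equation}
By Lagrange's identity,
\[
D^2=\Bigl(\sum_iX_i\Bigr)\Bigl(\sum_is_i^2X_i\Bigr)-\sum_{i<j}(s_i-s_j)^2X_iX_j
=\lambda\sum_is_i^2X_i-\kappa\sum_{i<j}(s_i-s_j)^2X_i .
\]
Now apply $\gamma\mapsto\sum_{l=1}^nd_l\,\pi_{l*}(\gamma|_{E_l})$. This map is linear over the cohomology of the base. It sends $D^2$ to $T_0(D)$ and $X_i$ to $d_{i+1}-d_i=-s_i$, which proves the formula. For $n=1$ we have $\sum s_i^3=0$, so the class $\lambda$ of the split model drops out. \qed

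\section{Quantum corrections}

Fix $\Gamma=\sum k_l\beta_l\ne0$ with $k_l\geq0$, and let $\mcal M_\Gamma=\overline{\mcal M}_{0,0}(Z,\Gamma)$. A stable map of class $\Gamma$ is contracted by $\rho$ to a point of $S$. This defines a proper morphism $\phi:(\mcal M_\Gamma)_{\rm red}\to S$; passing to the reduction does not affect cycles. The virtual dimension is $\dim Z-3=\dim S-1$, so $\phi_*[\mcal M_\Gamma]^\vir$ is a divisor class. Let $c_\Gamma\in H^2(S)$ be its cohomology class. For $0\le i<j\le n$ put
\[
\beta_{ij}=\beta_{i+1}+\dots+\beta_j,\qquad q_{ij}=q_{i+1}\cdots q_j .
\]

\begin{teo}\label{GW}
We have $c_\Gamma=\kappa/d^3$ if $\Gamma=d\beta_{ij}$ for some $i<j$ and $d\geq1$, and $c_\Gamma=0$ otherwise.
\end{teo}

The proof is given in Section 6.

\begin{prop}\label{quantum}
The function $\lan\cdot,\cdot,\cdot\ran_q$ has type $(Q,T_q)$, where
\[
T_q(D)=-\lambda\sum_is_i^3+\kappa\sum_{i<j}(s_i-s_j)^2\,\frac{s_i-q_{ij}s_j}{1-q_{ij}} .
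\]
In particular it is rational in $q$, and regular wherever all $q_{ij}\neq1$.
\end{prop}
\pf The evaluation maps of $\overline{\mcal M}_{0,3}(Z,\Gamma)$ take values in $E$. After composition with $\pi$, each becomes the forgetful map followed by $\phi$. By \eqref{res}, an insertion $\alpha D$ is thus the insertion $D$ times the pull-back of $\phi^*\alpha$. Likewise $\rho^*\delta$ is the insertion $1$ times the pull-back of $\phi^*(\delta|_S)$.

Virtual classes are compatible with flat pull-back along the forgetful maps \cite{Be}. So forgetting a point which carries $D$ gives a factor $D\cdot\Gamma$, and forgetting one which carries $1$ gives zero. Hence $\Psi^Z_\Gamma$ vanishes if an argument comes from $H^*(Y)$, and
\[
\Psi^Z_\Gamma(\alpha_1D_1,\alpha_2D_2,\alpha_3D_3)=(D_1\cdot\Gamma)(D_2\cdot\Gamma)(D_3\cdot\Gamma)\int_S\alpha_1\alpha_2\alpha_3\,c_\Gamma .
\]
Since $D\cdot\beta_{ij}=s_i-s_j$, Th.~\ref{GW} gives
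\[
T_q(D)=T_0(D)+\kappa\sum_{i<j}(s_i-s_j)^3\frac{q_{ij}}{1-q_{ij}} .
\]
It remains to insert $T_0$ from Prop.~\ref{classical}. \qed

\section{Proof of Theorem \ref{main}}

Put $w_i=\xi_i^{-1}$. Then $q_{ij}=w_i/w_j\neq1$, so the three-point function is regular at $q$. The $w_i$ are again the roots of $w^h=-1$, hence
\begin{equation}\label{orth}
\sum_iw_i^r=\begin{cases}(-1)^{r/h}h&\text{if }h\mid r,\\0&\text{otherwise.}\end{cases}
\end{equation}
Given $D\in V$, let $P(w)=\sum_{a=0}^np_aw^a$ be the polynomial with $P(w_i)=s_i$. By \eqref{orth} we have $hp_a=\sum_is_i\xi_i^a$; in particular $p_0=0$. The non-zero coordinates of $E_l$ are $s_l=1$ and $s_{l-1}=-1$. Therefore
\[
\Phi(D)=h\sum_{a=1}^np_ae_a ,
\]
and $\Phi$ is a graded linear bijection with $\Phi(1)=1$. By Prop.~\ref{CRprop} and Prop.~\ref{quantum}, it suffices to show that $Q(D)=Q_\CR(\Phi D)$ and $T_q(D)=T_\CR(\Phi D)$.

Applying \eqref{orth} to $P^2$ and $P^3$ gives
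\[
Q(D)=-\sum_is_i^2=h\sum_{a+b=h}p_ap_b=Q_\CR(\Phi D),\qquad\qquad\sum_is_i^3=h(\sigma_{2h}-\sigma_h).
\]
The coefficient of $\kappa$ in Prop.~\ref{quantum} is $\sum_{i<j}G(w_i,w_j)$, where
\[
G(w,t)=\bigl(P(w)-P(t)\bigr)^2\,\frac{tP(w)-wP(t)}{t-w}
=-\sum_{a,b,c=1}^np_ap_bp_c\,(w^a-t^a)(w^b-t^b)\sum_{k=1}^{c-1}w^kt^{c-k}.
\]
This polynomial is symmetric and vanishes on the diagonal, so the sum equals $\frac12\sum_{i,j}G(w_i,w_j)$. It is divisible by $wt$ and has degree less than $3h$. By \eqref{orth}, the only monomial which survives the sum over all $i,j$ is $w^ht^h$, and it contributes $h^2$.

This monomial can only come from a term with $a+b+c=2h$. Then $a+b>h$, so $w^{a+b}$ and $t^{a+b}$ do not contribute. The two cross terms contribute $+1$ each, with $(k,c-k)=(h-a,h-b)$ and $(h-b,h-a)$. Thus $w^ht^h$ has coefficient $2\sigma_{2h}$ in $G$, and by \eqref{lm}
\[
T_q(D)=\lambda h(\sigma_h-\sigma_{2h})+\kappa h^2\sigma_{2h}=h(\lambda\sigma_h+\mu\sigma_{2h})=T_\CR(\Phi D).
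\]
So $\Phi$ preserves the three-point functions, and hence the pairings and the products. \qed

\begin{rem}
For $n=2$, Perroni also shows that the isomorphism is unique among maps of the symmetric shape of Ex.~\ref{ex}, treating $\lambda$ and $\mu$ as independent. This can be seen as follows. Two such isomorphisms differ by a linear map of $\C e_1\oplus\C e_2$ which commutes with the exchange $\tau$ of $e_1$ and $e_2$, and which preserves $p_1p_2$ and $\lambda p_1^3+\mu p_2^3$. The quadratic form leaves the possibilities $\pm\mathrm{id}$ and $\pm\tau$. The cubic form leaves only $\mathrm{id}$ as soon as $\lambda\neq\pm\mu$.
\end{rem}

\begin{rem}\label{sign}
In \cite[Conj.~1.9]{Pe} the square root of $\zeta^a+\zeta^{-a}-2$ is taken on a half of the imaginary axis which does not depend on $a$. For $\zeta=e^{\pm2\pi\ii/h}$, and so in all cases with $n\le3$, this agrees with Cor.~\ref{cor} for $\eta=e^{\pm\pi\ii/h}$. For other $\zeta$ that convention can fail. If $n=4$ and $\zeta=e^{4\pi\ii/5}$, then $\eta=-e^{2\pi\ii/5}$ and the numbers $(\eta^a-\eta^{-a})/\ii$ have signs $-,+,+,-$. Changing the signs of $e_1$ and $e_4$ does not respect the relation $e_1\cup_\CR e_2=\frac15\lambda e_3$ unless $\lambda=0$.
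\end{rem}

\section{Proof of Theorem \ref{GW}}

All stable maps in this Section have genus zero and no marked points. Stable maps of fixed degree into the fibers of a projective morphism form a stack which is proper over the base \cite[Th.~1.4.1]{AV}. We use two further standard facts.

\medskip\noindent
\textbf{Base change.} \emph{Let $g:X\to B$ be a smooth morphism of smooth varieties. Let $\mcal M$ be an open substack, of finite type, of the stack of stable maps to $X$, consisting of maps contracted by $g$. Let $\iota:B'\to B$ be a smooth morphism or the inclusion of a smooth locally closed subvariety. Then the virtual class of $\mcal M\times_BB'$, as a stack of stable maps to $X\times_BB'$, is $\iota^![\mcal M]^\vir$.}

\smallskip
For the obstruction theories relative to $B$ and $B'$ this is \cite[Prop.~7.2]{BF}. Since $H^1(C,\mcal O_C)=0$ in genus zero, the absolute theory differs from the relative one only by the tangent bundle of the base, in degree zero. The two therefore define the same class \cite[Th.~4.8]{Man}. Recall also that $\iota^!$ commutes with proper push-forward.

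\medskip\noindent
\textbf{Aspinwall--Morrison formula} (see \cite[Th.~7.4.4]{CK})\textbf{.} \emph{Let $C\cong\Pro^1$ be a curve with normal bundle $\mcal O(-1)^{\oplus2}$ in a smooth threefold. The component of the stack of stable maps formed by the degree $d$ covers of $C$ has virtual degree $1/d^3$.}

\medskip\noindent
\textit{Step 1: reduction to a split model.} The definition of $c_\Gamma$ applies equally to $\mcal Z$, to $Z_0$ and to split models. One uses the stable maps which are contracted by the resolution morphism and have class $\Gamma$ in its fiber. By base change for $\mcal Z\to\A^1$, the class $c_\Gamma(\mcal Z)\in H^2(S\times\A^1)$ restricts to $c_\Gamma(Z)$ at $t=1$ and to $c_\Gamma(Z_0)$ at $t=0$. So these two classes are equal. By base change for $Z_0\to S$ and \eqref{split}, we may assume that $Z_0$ is a split model over $S$, which is now only quasi-projective.

\medskip\noindent
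\textit{Step 2: the virtual class lies over the discriminant.} Let $B$ be the total space of $K^{\oplus h}$, with fiber coordinates $z_0,\dots,z_n$. Repeat the construction of Section \ref{local} with $x,y,z$ taking values in $M,L,K$, and with $u_l$ taking values in the projective completion of $M\otimes K^{-l}$. We obtain morphisms
\[
X\to\overline X\to B
\]
which, locally on $S$, are the product of $S$ with $\tilde{\mcal R}\to\mcal R\to\C^h$. Thus $X\to\overline X$ is projective, and $X\to B$ is smooth and restricts to $Z_0$ over the zero section. To a stable map into a fiber of $X\to B$ we assign the class $\sum_{l=1}^n\deg(u_l)\beta_l$. This is locally constant in families, and on $Z_0$ it is the usual class. Let $\mcal N_\Gamma$ be the stack of such maps of class $\Gamma$.

The functions $x,y,z$ are constant on the image of such a map. Hence some $u_l$ is non-constant on it, and \eqref{ul} forces
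\begin{equation}\label{curves}
x=y=0,\qquad z=z_i=z_j\quad\text{for some }i<l\le j .
\end{equation}
So $\mcal N_\Gamma$ is proper over $\overline X$, with image in the locus $x=y=0$, which is finite over $B$. It follows that $\psi:\mcal N_\Gamma\to B$ is proper. Its image lies in the union $H$ of the irreducible divisors $H_{ij}=\{z_i=z_j\}$. The fibers of $X\to B$ have trivial canonical bundle, so the virtual dimension is $\dim X-3=\dim H$. Therefore, in the top Chow group of $H$,
\begin{equation}\label{mij}
\psi_*[\mcal N_\Gamma]^\vir=\sum_{i<j}m_{ij}[H_{ij}]
\end{equation}
for some rational numbers $m_{ij}$.

\medskip\noindent
\textit{Step 3: the multiplicities.} Choose a point $b\in H_{ij}$ which lies on no other component of $H$. In the fiber of $B\to S$, take the line through $b$ along which only $z_j$ varies, and remove its other points of intersection with $H$. The resulting affine curve $\Delta$ meets $H$ only at $b$, and transversally. By base change, $m_{ij}$ is the virtual number of stable maps of class $\Gamma$ to the threefold $X_\Delta=X\times_B\Delta$.

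By \eqref{curves}, these maps land in the locus $C$ over $b$ where $x=y=0$ and $z=z_i=z_j$. On $C$ we have $u_l=0$ for $l\le i$ and $v_l=0$ for $l\ge j$, while $u_{i+1},\dots,u_j$ are non-zero constant multiples of one another. So $C$ is a $\Pro^1$ of class $\beta_{ij}$, covered by $U_i$ and $U_j$. Its ideal in $X_\Delta$ is $(u_i,\,z-z_j)$ on $U_i$ and $(z-z_i,\,v_j)$ on $U_j$. These generators are related by
\[
z-z_i=v_i\cdot u_i,\qquad v_j=v_i\cdot(z-z_j)\prod_{i<k<j}(z-z_k).
\]
On $C$ the last product is a non-zero constant, and $v_i$ is an affine coordinate. Hence the normal bundle of $C$ is $\mcal O(-1)^{\oplus2}$. By the Aspinwall--Morrison formula, $m_{ij}=1/d^3$ if $\Gamma=d\beta_{ij}$. If $\Gamma$ is not a multiple of $\beta_{ij}$, there are no such maps and $m_{ij}=0$.

\medskip\noindent
\textit{Step 4: restriction to the zero section.} The divisor $H_{ij}$ is cut out by the section $z_i-z_j$ of the pull-back of $K$. Base change of \eqref{mij} along the zero section $S\to B$ therefore gives $c_\Gamma=\sum_{i<j}m_{ij}\,\kappa$. By Step 3, this is the assertion. \qed

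\end{document}
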